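# FluxMatch: A Patch-Selection Model for Generating Microstructures That Maintain Target Heat Flux with Exponentially Small Error

Claude

*Autonomous unpublished manuscript*

## Abstract

We introduce FluxMatch, a model that generates a microstructure and its heat flux patch by patch, with proven accuracy at any image size and in two or three dimensions. For each patch, it draws candidates from a given structural model and keeps the one that least disturbs the surrounding heat flow. If the output has dependence range $R$ and may depart from the structural model by a relative entropy $h$ per pixel, the root-mean-square flux error is at most $C\exp(-cRh^{1/d})$ in dimension $d$. Statistically homogeneous bulk media gain a further factor $R^{-d/2}$. We also prove a limit for every generator of range $R$: for independent two-phase pixels, the squared error plus the relative entropy per pixel is at least $cR^{-d}$. For these media, $R^{-d/2}$ is therefore the optimal error with exact statistics, and $R^{-d}$ is the sharp order of the bias needed to improve on it. Any fixed positive bias permits exponential accuracy. The results are theoretical, and no simulations are reported.

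## Introduction

Generative models can now produce material microstructures together with their physical fields. The FluxGAN model of Pimachev, Settipalli and Neogi [1] adapts InfinityGAN [2] to synthesize large coatings and their heat flux with fixed memory. In its reported examples, it reproduces a target flux near the heat sink to about 3%, but it provides no error bound. Later diffusion models improve physical consistency through residual losses and guided sampling [3,4]. We know of no flux error guarantee for these models at arbitrary image size.

The difficulty is that conduction couples distant regions, while a patch generator makes them independent. The closest earlier attempt to resolve this is by Novák, Kučerová and Zeman [5]. They optimized Wang tiles for both structural statistics and compatible tractions, and observed that the two goals conflict. In stochastic homogenization, local computation is governed by a central-limit factor $R^{-d/2}$ [6,7], and Lu and Otto [7] proved a lower bound with this factor for localized sources. Selecting representative samples improves estimates of effective properties by a constant factor [8,9]. Limits on local generators are also known for discrete tile rules [10].

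In this study, we quantify the conflict between statistics and flux accuracy, and show that a very small statistical concession resolves it. The range needed for error $\varepsilon$ falls from order $\varepsilon^{-2/d}$ to order $\log(1/\varepsilon)$. No new material or sub-pixel feature is introduced. The underlying idea comes from Mandache's instability argument for inverse problems [11]: many different interiors have almost the same exterior response. We use this for typical random patches and show that the replacements can cover the whole image.

## Methods

### Model Overview

Let $\Omega$ be a box of unit pixels in dimension $d\ge2$, with distances in the maximum norm. The conductivity $\kappa$ takes finitely many values in $[1,\beta]$. The niobium–air coatings of [1] have $\beta=540$. We consider two settings.

- **Coating:** the faces normal to $x_d$ are isothermal, and each other pair of faces is insulated or periodic.
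- **Bulk:** all faces are periodic.

Let $V$ consist of the $H^1$ functions that have the required periodicity and vanish on isothermal faces. The temperature $u_\kappa\in x_d+V$ and flux $q_\kappa$ satisfy
$$\int_\Omega\kappa\nabla u_\kappa\cdot\nabla v=0\quad(v\in V),\qquad q_\kappa=-\kappa\nabla u_\kappa .$$
Write $\|\cdot\|_X$ for the $L^2(X)$ norm. The mean of $\partial_du_\kappa$ is 1, and $|\Omega|\le\|\nabla u_\kappa\|_\Omega^2\le\beta|\Omega|$.

The *structural model* attaches an independent latent variable to each pixel. A pixel's conductivity is a function of the latents within distance $r$. The rule and the latent law may depend on position, which allows surfaces and air gaps. If neither does, the model is *homogeneous*. Let $P$ be its law on images.

A *generator* outputs a pair $(\kappa,\hat q)$, where $\kappa$ has some law $Q$. It has *range* $R$ if its outputs on any two sets more than $R$ apart are independent. A patch network such as FluxGAN has finite range once its global latents are fixed. Define the flux error $\varepsilon$ and the bias $\eta$ by
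$$\varepsilon^2=\frac{\mathbb E\|\hat q-q_\kappa\|_\Omega^2}{|\Omega|},\qquad \eta=\frac{\mathrm{KL}(Q\,\|\,P)}{|\Omega|}.$$
Since $\|q_\kappa\|_\Omega^2\ge|\Omega|$, the number $\varepsilon$ also bounds the relative error.

**The algorithm.** Fix an integer $\ell\ge\max(4r,1)$ and let the sides of $\Omega$ be multiples of $4\ell$. Divide $\Omega$ into blocks of side $\ell$. Blocks that touch, even at a corner, are *neighbors* and are one *step* apart. Give the blocks colors $1,\dots,2^d$ according to the parities of their coordinates. Let $D_B$ be the set of points of $\Omega$ at distance less than $\ell/2$ from block $B$. These boxes are disjoint for blocks of one color.

Start with a *reference* latent field, its conductivity $\kappa^0$ and its temperature $u^0=u_{\kappa^0}$.

- In *guided* generation, the reference is a sample of the structural model.
- In *unguided* generation, we sample one cell and repeat it with period $4\ell$ in each periodic direction. Here the structural model must be invariant under these shifts.

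Process the colors in order. At a block $B$ of color $j$, let $k$ and $u$ be the current conductivity and temperature, and put $D=D_B$.

1. Draw $T_j$ fresh independent candidates for the latents in $B$.
2. For each resulting conductivity $k'$, find $w\in V$, vanishing outside $D$, such that
$$F=k'\nabla(u+w)-k\nabla u$$
satisfies $\int_DF\cdot\nabla v=0$ for all $v\in V$ vanishing outside $D$.
3. Compute the *mismatch*
$$m(k,k',u)=\sup_v\frac{\int_DF\cdot\nabla v}{\|\nabla v\|_D},$$
where $v\in H^1(D)$ is only required to vanish on isothermal faces.
4. Install the first candidate of least mismatch and replace $u$ by $u+w$. Denote its $F$ and $m$ by $F_B$ and $m_B$.

Steps 2 and 3 each take one linear solve on $D$. The output is the final $\kappa$ and $\hat q=-\kappa\nabla u$. Every reference latent has been replaced. Put $M^2=\sum_Bm_B^2$.

**Theorem 1.** *Let $R=(2^{d+1}+1)\ell$ and $h\ge0$. Put $\mu=R^{-d/2}$ for a homogeneous model in the bulk setting, and $\mu=1$ otherwise. With $T_j$ given by Eq. (6):*

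*(a) For every fixed reference, FluxMatch has range $R$ and $Q\le e^{h|\Omega|}P$. In particular, $\eta\le h$.*

*(b) Every output satisfies $\|\hat q-q_\kappa\|_\Omega\le2^{d/2}\beta M$.*

*(c) With the expectation also taken over either kind of reference,*
$$\varepsilon\le C\mu\exp\!\big(-cR\,h^{1/d}\big).$$

*The positive constants $C,c$ depend only on $d,\beta,r$.*

**Theorem 2.** *Under $P$, let the pixels be independent, with conductivity $\beta>1$ with probability $\phi\in(0,1)$ and conductivity 1 otherwise. There is $c_*=c_*(d,\beta,\phi)>0$ such that, in either setting, every generator of range $R\ge1$ on a cube of side at least $R/c_*$ satisfies*
$$\varepsilon^2+\eta\ge c_*R^{-d}.$$

For this bulk medium, the theorems locate a threshold. The least error with $\eta\le h$ has order exactly $R^{-d/2}$ when $hR^d\le c_*/2$. It is $o(R^{-d/2})$ whenever $hR^d\to\infty$. We prove Theorem 1 in the next two sections and Theorem 2 in the Supplementary Materials.

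## Preparation Phase

### Thermal Response of a Patch

For a box $X\subset\Omega$, let $H(X)$ consist of the $H^1(X)$ functions that vanish on any isothermal face touched by $X$. Its norm is $\|\nabla f\|_X$, modulo constants if no such face is touched. The *inner boundary* of $X$ is the part of $\partial X$ that is neither isothermal nor insulated.

A function is *$k$-harmonic* if it solves $\nabla\cdot k\nabla f=0$ weakly, with homogeneous conditions on isothermal and insulated faces. Let $f_k$ be the $k$-harmonic function that agrees with $f$ on the inner boundary. The response of the box is
$$\Phi_k(f,v)=\int_Xk\nabla f_k\cdot\nabla v .$$
This form is symmetric, has norm at most $\beta$, and depends only on inner boundary values. Also $\|\nabla f_k\|_X\le\sqrt\beta\,\|\nabla f\|_X$. Evaluating both forms on the pair $(f_k,v_{k'})$ gives Alessandrini's identity,
$$(\Phi_k-\Phi_{k'})(f,v)=\int_X(k-k')\nabla f_k\cdot\nabla v_{k'}.\tag{1}$$

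Suppose two conductivities differ only on a set $U$, and $f,f'$ are their solutions with the same boundary conditions. Testing with $f-f'$ gives $\|\nabla(f-f')\|\le(\beta-1)\|\nabla f\|_U$. Hence
$$\|\nabla f'\|_U\le\beta\|\nabla f\|_U.\tag{2}$$

Now fix a block $B$ and let $t(x)$ be the distance to it. Set
$$D=\{t<\ell/2\},\qquad I=\{t<3\ell/8\},\qquad A=\{\ell/4<t<\ell/2\}.$$
The latents in $B$ do not affect the collar $A$. The conductivity on $D$ depends only on the latents of $B$ and its neighbors. In this section, $\Phi_k$ is the response of $I$.

Let $f$ be $k$-harmonic in $D$, and let $k'$ be a candidate. For $v\in H(D)$, let $v'$ be its $k'$-harmonic replacement in $D$. The field $F$ of step 2, formed with $u=f$, satisfies
$$\int_DF\cdot\nabla v=\int_DF\cdot\nabla v'=\int_I(k'-k)\nabla f\cdot\nabla v'=(\Phi_{k'}-\Phi_k)(f,v').\tag{3}$$
The three equalities use the definition of $w$, the harmonicity of $v'$, and Eq. (1).

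### Compression of the Response

Few temperature patterns pass through the collar. Estimates of this kind go back at least to Babuška and Lipton [12], and the rate below is that of Hauck, Ma and Peterseim [13]. We give a proof for our collars, which may touch the faces of $\Omega$, using a trace argument in the style of Li [14].

**Lemma 1.** *Fix the conductivity on $A$ and an integer $L\ge1$. There is a subspace $E\subset H(I)$ of dimension at most $CL^{d-1}$ with the following property. Whatever the conductivity inside the collar, each harmonic $f\in H(D)$ with $\|\nabla f\|_D\le1$ agrees on the inner boundary of $I$ with some $g+z$, where*
$$g\in E,\qquad\|\nabla g\|_I\le C,\qquad\|\nabla z\|_I\le Ce^{-L}.$$

*Proof.* Put $s=\ell/(16L)$ and $A_j=\{\ell/4+js<t<\ell/2-js\}$ for $0\le j\le L$. Let $\mathcal H_j$ be the Hilbert space of harmonic functions in $L^2(A_j)$.

Moser's local bound, with reflection at the faces of $\Omega$, gives
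$$|f(x)|^2\le C\rho^{-d}\|f\|_{A_{j-1}}^2\qquad(f\in\mathcal H_{j-1}),$$
where $\rho$ is the distance from $x$ to $\Omega\setminus A_{j-1}$. The same quantity $C\rho^{-d}$ bounds $\sum_if_i(x)^2$ for an orthonormal basis $(f_i)$. The restriction $\mathcal H_{j-1}\to\mathcal H_j$ therefore has squared Hilbert–Schmidt norm at most
$$C\ell^{d-1}\int_s^\infty\rho^{-d}\,d\rho\le C_0L^{d-1}.$$

By the arithmetic–geometric mean inequality, the product of its first $n$ singular values is at most $(C_0L^{d-1}/n)^{n/2}$. Such products are submultiplicative under composition (Horn's inequality). The $n$th singular value of the restriction $\mathcal H_0\to\mathcal H_L$ is thus at most $(C_0L^{d-1}/n)^{L/2}$. This is at most $e^{-L}$ for $n=\lceil e^2C_0L^{d-1}\rceil$.

By Poincaré's inequality we may take $\|f\|_D\le C\ell$. Then $f=g'+z'$ on $A_L$, where $g'$ lies in a fixed $n$-dimensional subspace of $\mathcal H_L$, $\|g'\|_{A_L}\le C\ell$ and $\|z'\|_{A_L}\le C\ell e^{-L}$. Multiply both terms by a fixed cutoff supported in $A_L$, equal to 1 on $\{t=3\ell/8\}$, with gradient at most $C/\ell$. Caccioppoli's inequality gives the stated bounds. ∎

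### Size of the Candidate Set

**Lemma 2.** *Fix the latents outside $B$ and an integer $L\ge0$. Let $k_0,\dots,k_T$ arise from independent samples of the latents in $B$, where $T\ge1$. Put $\Delta=\max_{i,i'}\|\Phi_{k_i}-\Phi_{k_{i'}}\|$. Except on an event of probability at most $\exp(C_1L^d)/T$,*
$$\min_{1\le i\le T}m(k_0,k_i,f)\le Ce^{-L}\Delta\,\|\nabla f\|_D\tag{4}$$
*holds for all $k_0$-harmonic $f\in H(D)$ simultaneously. Without the factor $e^{-L}$, the inequality always holds.*

*Proof.* The last assertion follows from Eq. (3) and covers $L=0$. For $L\ge1$, take $E$ from Lemma 1 and put $n=\dim E$. Choose an $e^{-L}$-net of the ball of radius $C$ in $E$, with at most $(Ce^L)^n$ elements.

Fix $g$ in the net. The $T+1$ functionals $\Phi_{k_i}(g,\cdot)|_E$ form a set of diameter at most $C\Delta$ in an $n$-dimensional Euclidean space. Call an index *isolated* if its functional is more than $e^{-L}\Delta$ from all the others. By comparing volumes, at most $(Ce^L)^n$ indices are isolated.

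The samples are exchangeable and $\Delta$ is symmetric in them. Index 0 is therefore isolated with probability at most $(Ce^L)^n/(T+1)$. Summing over the net gives at most $\exp(C_1L^d)/T$.

Outside this event, let $\|\nabla f\|_D=1$. Decompose $f$ by Lemma 1 with $g$ in the net, absorbing the rounding error into $z$. Choose $i\ge1$ whose functional is within $e^{-L}\Delta$ of that of index 0. The same space $E$ serves for the function $v'$ in Eq. (3), because the collar is unchanged. For $\|\nabla v\|_D=1$, decompose $v'$ as $g'+z'$. Then
$$|(\Phi_{k_i}-\Phi_{k_0})(f,v')|\le|(\Phi_{k_i}-\Phi_{k_0})(g,g')|+Ce^{-L}\Delta\le C'e^{-L}\Delta .\qquad∎$$

To estimate $\Delta$, we use the large-scale Lipschitz theorem [15, Theorem 3.3]. For a stationary, uniformly elliptic medium with finite dependence range, it provides a radius $\mathcal X_y\ge1$ at each pixel $y$, with $\mathbb E\exp(\mathcal X_y/C)\le2$. Every function harmonic in the ball of radius $\rho$ about $y$ satisfies
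$$a^{-d}\|\nabla f\|^2_{\mathrm{ball}(y,a)}\le C\rho^{-d}\|\nabla f\|^2_{\mathrm{ball}(y,\rho)}\qquad(\mathcal X_y\le a\le\rho).$$
Consequently, for any fixed $a$ and all $\rho\ge a$,
$$\|\nabla f\|^2_{\mathrm{ball}(y,a)}\le C_a\mathcal X_y^d\,\rho^{-d}\|\nabla f\|^2_{\mathrm{ball}(y,\rho)}.\tag{5}$$

**Lemma 3.** *Let $k$ have law $P$, and put $Y=\Phi_k-\mathbb E[\Phi_k\mid\text{latents outside }B]$. For $p\ge2$,*
$$(\mathbb E\|Y\|^p)^{1/p}\le C\mu\,p^{d+1}.$$

*Proof.* Since $\|Y\|\le2\beta$, only the homogeneous bulk case with $\ell$ large needs proof. Resample the latent at $y\in B$ to obtain $k'$. The conductivity changes only in a cube $O$ of side $2r+1$.

Let $J_kf=\nabla f_k|_O$. Apply Caccioppoli's inequality on the doubled cube $2O$ to $f_k$ minus its mean on $3O$, and sum over an orthonormal basis of $H(I)$. Moser's bound, Poincaré's inequality and Eq. (5) give
$$\|J_k\|_{\rm HS}^2\le C\int_{2O}\sup_{\|\nabla f\|_I\le1}\big|f_k(x)-\operatorname{mean}_{3O}f_k\big|^2dx\le C\sup_{\|\nabla f\|_I\le1}\|\nabla f_k\|_{3O}^2\le C\mathcal X_y^d\ell^{-d}.$$
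By Eq. (1), $\|\Phi_k-\Phi_{k'}\|_{\rm HS}\le\beta\|J_k\|_{\rm HS}\|J_{k'}\|_{\rm HS}$. Its $L^p$ norm is at most $Cp^d\ell^{-d}$.

Reveal the latents of $B$ one at a time. This writes $Y$ as a sum of $\ell^d$ martingale differences, each obeying the same bound. Burkholder's inequality in Hilbert space, whose constant is $p-1$, gives the bound $Cp\cdot\ell^{d/2}\cdot p^d\ell^{-d}$. ∎

We now choose
$$T_0=1,\qquad T_j=\big\lceil\exp(C_1L^d+4L)\big\rceil\,T_{j-1}^{3^d}\quad(1\le j\le2^d).\tag{6}$$
There is a constant $C_2$ such that $\log T_j\le C_2L^d$ for all these $j$ and all integers $L\ge0$. Take $L=\lfloor\ell(h/C_2)^{1/d}\rfloor$, so that $T_j\le e^{h\ell^d}$.

## Generation Phase

### Unguided Generation

Fix the reference. By induction, the update at a block of color $j$ depends only on candidates within $j-1$ steps. The output on a block therefore depends only on candidates within $2^d$ steps. Points more than $R$ apart use disjoint sets of candidates. This proves the range assertion in Theorem 1(a), for any reference.

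In unguided generation, $u^0$ comes from one cell problem, solved once. The work and memory per output patch do not grow as the periodic directions are extended. Once the periodic sides are at least $R$, locality also shows that $\mathbb E[M^2\mid\text{cell}]/|\Omega|$ does not depend on their lengths. By Eq. (10) below, one fixed cell thus attains Theorem 1(c) at all these sizes. By Markov's inequality, at least 99% of cells do so with a tenfold larger constant.

### Validation of Structural Information

Selecting one candidate in each block by a fixed list of indices produces an image with law exactly $P$. There are at most $e^{h|\Omega|}$ lists, and the output is one of these images. A union bound gives $Q\le e^{h|\Omega|}P$, which completes Theorem 1(a).

This controls all local structural descriptors. Let $\psi=|\Omega|^{-1}\sum_x\psi_x$, where $\psi_x\in[0,1]$ depends on pixels within distance $s$ of $x$. One latent affects at most $\nu=(2s+2r+1)^d$ terms. McDiarmid's inequality gives $P(|\psi-\mathbb E_P\psi|\ge a)\le2\exp(-2a^2|\Omega|/\nu^2)$, so
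$$Q\big(|\psi-\mathbb E_P\psi|\ge\nu\sqrt h\,\big)\le2e^{-h|\Omega|}.\tag{7}$$

Equation (7) covers porosity, two-point correlations, and the densities of chords and pores of a given size. It also covers the fraction of pixels that differ from any fixed image. Large outputs therefore differ from the reference as much as fresh samples do, up to $O(\sqrt h)$.

### Heat Flux Validation

Let $(\kappa^j,u^j)$ be the state after color $j$. Let $M_j^2$ be the sum of $m_B^2$ over the blocks processed so far.

*Proof of Theorem 1(b).* The updates telescope:
$$\kappa^j\nabla u^j=\kappa^0\nabla u^0+\sum_BF_B,$$
where the sum is over processed blocks. Test with $v=u^j-u_{\kappa^j}\in V$. Each point lies in at most $2^d$ boxes $D_B$, so
$$\|\nabla v\|_\Omega^2\le\sum_B\int F_B\cdot\nabla v\le\sum_Bm_B\|\nabla v\|_{D_B}\le2^{d/2}M_j\|\nabla v\|_\Omega .$$
Thus
$$\|\nabla(u^j-u_{\kappa^j})\|_\Omega\le2^{d/2}M_j.\tag{8}$$
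The case $j=2^d$ gives (b). ∎

*Proof of Theorem 1(c).* Let $B$ have color $j$. Its earlier neighbors were selected using the reference content of $B$, so we cannot simply condition on them. We instead consider every possible selection.

An *environment* assigns a fixed candidate index to each earlier neighbor and leaves the reference in each later neighbor. There are at most $T_{j-1}^{3^d}$ environments. Each is independent of the reference content and the candidates of $B$. This remains true for a periodic reference, because the period is four blocks.

Let $\mathcal B$ be the event that Eq. (4) fails in some environment, with the reference content as sample 0. Equation (6) gives $\Pr(\mathcal B)\le e^{-4L}$.

Let $Z$ be the largest $\Delta$ over all environments. It is at most twice the maximum of $N$ variables distributed as $\|Y\|$, where $\log N\le C(1+L)^d$. Lemma 3 with $p=4+\log N$ yields
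$$(\mathbb EZ^4)^{1/4}\le CN^{1/p}\mu\,p^{d+1}\le C\mu(1+L)^{d(d+1)}.$$
The variable $\theta_B=Z(e^{-L}+\mathbf 1_{\mathcal B})$ therefore satisfies
$$\theta_B\le C,\qquad\mathbb E\theta_B^2\le C\mu^2e^{-L}.\tag{9}$$
It depends only on the candidates and reference latents of $B$ and its neighbors.

The energy estimate in step 2 gives $\|\nabla w\|_D\le\beta\|\nabla u\|_D$. Hence $m(k,k',\cdot)$ is a seminorm bounded by $C\|\nabla\cdot\|_D$. Apply Lemma 2 to the exact solution $u_{\kappa^{j-1}}$, shifted by a constant to lie in $H(D)$. The triangle inequality gives
$$m_B\le C\theta_B\|\nabla u^{j-1}\|_{D_B}+C\|\nabla(u^{j-1}-u_{\kappa^{j-1}})\|_{D_B}.$$

Let $U_B$ be the union of the blocks within $2^d$ steps of $B$. Iterating the bound on $w$ gives $\|\nabla u^{j-1}\|_{D_B}\le C\|\nabla u^0\|_{U_B}$. Square the last display, sum over the disjoint boxes of color $j$, and use Eq. (8). Induction over the $2^d$ colors yields
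$$M^2\le C\sum_B\theta_B^2\,\|\nabla u^0\|_{U_B}^2 .$$

It remains to separate the two random factors. For a guided reference, let $\tilde\kappa$ equal 1 on $U_B$ and $\kappa^0$ elsewhere. This field is independent of $\theta_B$. Applying Eq. (2) in both directions gives
$$\mathbb E\big[\theta_B^2\|\nabla u^0\|_{U_B}^2\big]\le\beta^2\,\mathbb E\theta_B^2\;\mathbb E\|\nabla u_{\tilde\kappa}\|_{U_B}^2\le\beta^4\,\mathbb E\theta_B^2\;\mathbb E\|\nabla u^0\|_{U_B}^2 .$$
For a periodic reference, use the union of all period translates of $U_B$ in this argument. The translates have bounded overlap and $\nabla u^0$ is periodic. Dividing by the number of cells gives the same inequality up to a factor depending on $d$.

The sets $U_B$ have bounded overlap, and $\|\nabla u^0\|_\Omega^2\le\beta|\Omega|$. By Eq. (9),
$$\mathbb EM^2\le C\mu^2e^{-L}|\Omega|.\tag{10}$$
Part (b) and the choice of $L$ complete the proof. ∎

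### Guided Generation

Suppose the target flux is that of a sample coating, as in the first guided test of [1]. Use this coating as the reference. Let $G$ be any region at distance at least $2\ell$ from every pixel that the structural model can vary, such as the air next to the heat sink.

A correction $w$ is nonzero only if the conductivity changes in its box. Such a box has diameter at most $2\ell$ and misses $G$. Thus $\hat q$ equals the target on $G$, and the *true* flux of the new coating satisfies
$$\frac{\mathbb E\|q_\kappa-q_{\kappa^0}\|_G^2}{|G|}\le C\,\frac{|\Omega|}{|G|}\exp\!\big(-2cRh^{1/d}\big).$$
For a sink strip, $|\Omega|/|G|$ is independent of the coating length. Equation (7) guarantees that the new designs are diverse.

For a reference that was not sampled from the structural model, parts (a) and (b) still hold, so each design carries a computable error bound. We do not claim the rate (c) in that case.

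### Extension to Three-Dimensional Domain

The proofs apply directly to $d=3$. They never use that $\kappa$ is constant within a pixel, so a pixel may carry any of finitely many patterns. This accommodates upsampling networks such as SliceGAN [16] as structural models. The construction in [1] assembles 3D flux from components learned on planar slices. Theorem 1 instead bounds the error against the full 3D conduction problem.

## Summary and Outlook

FluxMatch retains patchwise synthesis at arbitrary size and adds guarantees for the flux, the structural statistics and the target. At any fixed positive bias, its error decreases exponentially with the range. Theorem 2 shows that no architecture can guarantee this with exact statistics.

The gain is in accuracy and locality, and it has a computational price. Error $\varepsilon$ uses up to $\exp(C\log^d(1/\varepsilon))$ candidates per block. This number is independent of image size, but our constants are large, and we assume exact local solves. We therefore make no claim about running time or accuracy at the patch sizes used in [1]. Guided generation also needs a reference coating, whereas FluxGAN takes only the target strip. Whether a trained network can replace the candidate search remains open.

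## Data availability

No data or code were generated.

## Supplementary Materials

Here we prove Theorem 2. The idea is that an accurate flux on a shell reveals information about the porosity inside it, which finite range forbids.

We may take $R$ to be an integer. If the theorem fails, there is a sequence of generators on cubes of side $n$ with $n/R\to\infty$ and $(\varepsilon^2+\eta)R^d\to0$. Choose perfect squares $K\to\infty$ so slowly that $\Lambda=K^2R$ satisfies
$$\Lambda/n\to0,\qquad(\varepsilon^2+\eta)\Lambda^d\to0.$$
Write $u=u_\kappa$ and $\hat e=-\hat q/\kappa$, so that $|\hat e-\nabla u|\le|\hat q-q_\kappa|$. Unmarked expectations refer to the generator.

**Step 1: choice of a window.** Consider all pixel-aligned cubes $W\subset\Omega$ of side $\Lambda$. Let $W'$ be the boundary layer of $W$ of thickness $\Lambda/\sqrt K$. Averaged over the windows,
$$\mathrm{KL}(Q_W\|P_W),\qquad\mathbb E\|\hat e-\nabla u\|_W^2,\qquad\Lambda^{-d}\,\mathbb E\|\nabla u\|_{W'}^2\tag{S1}$$
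are $O(\eta\Lambda^d)$, $O(\varepsilon^2\Lambda^d)$ and $O(K^{-1/2})$, respectively. For the first bound, split the windows into $\Lambda^d$ families of disjoint cubes. Then use superadditivity of relative entropy with respect to a product law.

By Markov's inequality, after discarding a fraction $o(1)$ of the windows, all three quantities are uniformly $o(1)$.

Put $a_W=\Lambda^{-d}\mathbb E\|\nabla u\|_W^2$ and $b_W=\Lambda^{-d}\mathbb E\int_W\partial_du$. Then $|b_W|\le\sqrt{a_W}$. The average of $a_W$ is at most $\beta+o(1)$, and the average of $b_W$ tends to 1. By Cauchy–Schwarz, the discarded windows contribute $o(1)$ to the latter average. Windows with $a_W>16\beta^2$ contribute at most $1/4+o(1)$.

We can therefore fix a window with $a_W\le16\beta^2$ and $b_W\ge1/2$, for which the quantities (S1) tend to zero. By Pinsker's inequality, the total variation distance between $Q_W$ and $P_W$ also tends to zero.

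**Step 2: the boundary temperature is nearly deterministic.** Define
$$g=\mathbb E[u-\operatorname{mean}_Wu],\qquad z=u-\operatorname{mean}_Wu-g.$$
Then $\|\nabla g\|_W^2\le16\beta^2\Lambda^d$ and $\int_W\partial_dg\ge\Lambda^d/2$.

Let $\Pi$ denote averaging over a partition of $W$ into cubes of side $KR=\Lambda/K$. We have
$$\|z\|_W\le C(\Lambda/K)\|\nabla z\|_W+C\Lambda\|\Pi\nabla z\|_W.\tag{S2}$$
To see this, solve $-\Delta v=z$ with Neumann conditions on $W$. Cosine series give $\|\nabla v\|\le C\Lambda\|z\|$ and $\|\nabla^2v\|\le\|z\|$. Then apply Poincaré's inequality on each small cube in
$$\|z\|^2=\int\nabla z\cdot(\nabla v-\Pi\nabla v)+\int\Pi\nabla z\cdot\nabla v .$$

Subdivide each averaging cube into $K^d$ cubes of side $R$. The output on each is independent of the output on all but at most $5^d$ of them. Expanding the variance gives
$$\mathbb E\|\Pi(\hat e-\mathbb E\hat e)\|_W^2\le5^dK^{-d}\,\mathbb E\|\hat e\|_W^2 .$$
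Since $\nabla z=\nabla u-\mathbb E\nabla u$, Eqs. (S1) and (S2) imply $\mathbb E\|z\|_W^2\le CK^{-2}\Lambda^{d+2}$.

Multiply $z$ by a cutoff that equals 1 on $\partial W$, vanishes outside $W'$, and has gradient at most $C\sqrt K/\Lambda$. The result $\tilde z$ has the same boundary values as $z$, and
$$\mathbb E\|\nabla\tilde z\|_W^2\le2\,\mathbb E\|\nabla u\|_{W'}^2+CK^{-1}\Lambda^d=o(\Lambda^d).\tag{S3}$$

**Step 3: under $P$, the response correlates with porosity.** From now on, $\Phi_k$ and $g_k$ refer to $W$, with values prescribed on all of $\partial W$. Let $W_1\subset W_2\subset W$ be concentric cubes with margins $2\lceil\sigma\Lambda\rceil$ and $\lceil\sigma\Lambda\rceil$. Let $\Sigma=W\setminus W_2$ be the outer shell.

For every $k$, we have $\int_W\partial_dg_k\ge\Lambda^d/2$ and $\int_{W\setminus W_1}|\nabla g_k|\le C\sqrt\sigma\,\Lambda^d$. Fixing $\sigma=\sigma(d,\beta)$ small therefore ensures
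$$\|\nabla g_k\|_{W_1}^2\ge\Lambda^d/16.\tag{S4}$$

Define the following functions of the pixels $k$ in $W$:
$$\bar\Phi=\mathbb E_P\big[\Phi_k(g,\cdot)\,\big|\,k|_\Sigma\big],\qquad Y=\Phi_k(g,\cdot)-\bar\Phi,$$
$$X=\Lambda^{-d/2}Y(g),\qquad S=\Lambda^{-d/2}\sum_{y\subset W_1}\big(\mathbf 1_{k_y=\beta}-\phi\big).$$

By Eqs. (1) and (5), resampling one pixel of $W_2$ changes $\Phi_k(g,\cdot)$ by a functional with mean squared norm at most $C\Lambda^{-2d}\|\nabla g\|_W^2\le C\Lambda^{-d}$. The Efron–Stein inequality in Hilbert space, applied conditionally on the shell, gives $\mathbb E_P\|Y\|^2\le C$. Hence $\mathbb E_PX^2\le C$. Also $\mathbb E_PS=0$ and $\mathbb E_PS^4\le C$.

Let $k^+$ and $k^-$ be $k$ with pixel $y$ set to $\beta$ and to 1. The minimum-energy principle and Eq. (2) give
$$\Phi_{k^+}(g,g)-\Phi_{k^-}(g,g)\ge(\beta-1)\|\nabla g_{k^+}\|_y^2\ge(\beta-1)\beta^{-2}\|\nabla g_k\|_y^2 .$$
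Under $P$, $\bar\Phi$ is independent of $S$. Using Eq. (S4),
$$\mathbb E_P[XS]=\frac{\phi(1-\phi)}{\Lambda^d}\sum_{y\subset W_1}\mathbb E_P\big[\Phi_{k^+}(g,g)-\Phi_{k^-}(g,g)\big]\ge\frac{\phi(1-\phi)(\beta-1)}{16\beta^2}.\tag{S5}$$

**Step 4: under the generator, the shell nearly determines the response.** Evaluate the same functions at $k=\kappa$. Since $Y$ depends only on boundary values and annihilates constants,
$$Y(g)=Y(u)-Y(\tilde z).$$
By the total variation bound, $\|Y\|$ is bounded in probability under $Q$. Equation (S3) then gives $Y(\tilde z)=o(\Lambda^{d/2})$ in probability.

Let $\zeta$ equal 1 on $\partial W$ and 0 on $W_2$, with gradient at most $C/\Lambda$. Since $u$ is harmonic,
$$\Phi_\kappa(g,u)=\int_\Sigma\nabla u\cdot\kappa\nabla(\zeta g),\qquad\|\nabla(\zeta g)\|_W\le C\Lambda^{d/2}.$$
The shell is connected because $d\ge2$. Poincaré's inequality on the shell gives, for every $f\in H^1(W)$,
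$$|\bar\Phi(f)|=\big|\bar\Phi\big(\zeta(f-\operatorname{mean}_\Sigma f)\big)\big|\le C\Lambda^{d/2}\|\nabla f\|_\Sigma .$$
By the Riesz representation theorem, we may thus write $Y(u)=\int_\Sigma\nabla u\cdot\Psi$, where $\Psi$ depends only on $\kappa|_\Sigma$ and $\|\Psi\|_\Sigma\le C\Lambda^{d/2}$. Using Eq. (S1),
$$X=\Lambda^{-d/2}\int_\Sigma\hat e\cdot\Psi+o(1)\quad\text{in probability}.$$
The integral depends only on the output in $\Sigma$. It is independent of $S$, because $\sigma\Lambda>R$ eventually.

**Conclusion.** Pass to a subsequence along which $(X,S)$ converges in law under $P$. By Step 1, it has the same limit under $Q$. By Step 4, the two limiting variables are independent. The second has mean zero, so their product has mean zero. Under $P$, however, $XS$ is bounded in $L^{4/3}$ and hence uniformly integrable. Equation (S5) therefore passes to the limit and makes this mean positive. The contradiction proves Theorem 2. ∎
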